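# A short proof of the Qi–Sussan theorem, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi and Sussan categorify the Jones polynomial at a prime root of unity using the slash homology of a $p$-complex built from Soergel bimodules. We give a short, self-contained proof of their theorem. The statement needs one correction: we give the Cautis differential total weight one on each *link component*, rather than weight one on each *strand*. The theorem then holds for all braids and all odd primes. We prove that the uncorrected statement is true for $p=3$ and false for every $p\ge5$.

## 1. Statement

Let $k$ be a field of characteristic $p>2$, and let $A=k[\partial]/(\partial^p)$ with $\deg\partial=2$. Modules are graded, $q$ raises the grading, and $\partial$ acts on tensor products by the Leibniz rule. Complexes are bounded unless otherwise indicated. Differentials lower homological degree, and $[1]$ raises it.

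Every $A$-module $N$ is a sum of Jordan blocks. The sum of its non-free blocks is isomorphic to its *slash homology*
$$\mathrm H^/(N)=\bigoplus_{l=0}^{p-2}\ker\partial^{l+1}\big/(\ker\partial^l+\operatorname{im}\partial^{p-1-l}).$$
When this is finite-dimensional, the *Euler characteristic* $\chi(N)$ is its graded dimension in
$$\mathbb O_p=\mathbb Z[q^{\pm1}]/(1+q^2+\dots+q^{2p-2}).$$

### The construction

Let $R=R_n=k[x_1,\dots,x_n]$, with $\deg x_i=2$ and $\partial x_i=x_i^2$. On a bimodule $M$, write $x_i$ and $x_i'$ for left and right multiplication. For a linear form $f$ over $\mathbb F_p$, the *twist* $M^f$ is $M$ with $\partial$ replaced by $\partial+f(x')$. Juxtaposition means $\otimes_R$.

Put $s_i=(i,i+1)$, $e_i=x_i+x_{i+1}$ and $B_i=R\otimes_{R^{s_i}}R$. The crossing complexes, with $R$ in degree zero, are
$$T_i=(B_i\xrightarrow{\,1\mapsto1\,}R),\qquad T_i'=(R\xrightarrow{\,1\mapsto x_{i+1}-x_i'\,}q^{-2}B_i^{-e_i}).$$

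Hochschild homology $\mathrm{HH}(M)$ is the homology of the Koszul complex
$$K(M)=M\otimes\Lambda(\theta_1,\dots,\theta_n),\qquad d=\sum(x_i-x_i')\iota_i .$$
Here $\iota_i$ is contraction with respect to $\theta_i$, $\deg\theta_i=2$, and $\partial\theta_i=(x_i+x_i')\theta_i$. The $\iota_i$ act on homology, where $x_i=x_i'$ and $[\partial,\iota_i]=-2x_i\iota_i$. For any *weights* $c\in k^n$ we therefore have an $A$-linear differential
$$d_c=\sum c_ix_i^2\iota_i:\ q^{2a}\mathrm{HH}_a(M)\to q^{2a-2}\mathrm{HH}_{a-1}(M).$$
The Cautis differential is $d_{\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$. Rescaling $\mathrm{HH}_a$ by $\lambda^a$ shows that $c$ and $\lambda c$ give isomorphic complexes for $\lambda\ne0$. In particular, the factor $2$ in [QS, §5] is immaterial.

The *$p$-extension* of a complex $C$ of $A$-modules repeats each odd-degree term $p-1$ times, joining the copies by identity maps. Keep $C_0$ in position $0$ and shift the term in position $l$ by $q^{-2l}$. Let $\mathcal P(C)$ be the sum of all terms, with $\partial$ acting as the internal differential plus the arrows. For a multicomplex with commuting differentials, do this in each direction.

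Given a braid word $\beta$ on $n$ strands, form the cube with a tensor factor $q^{-3}T_i[-1]$ for each $\sigma_i$ and $q^3T_i'[1]$ for each $\sigma_i^{-1}$. Apply $(q^{2a-n}\mathrm{HH}_a,d_c)$ at each vertex, then $\mathcal P$, then slash homology. Call the result $p\mathrm H(\beta,c)$. In the notation of [QS],
$$p\mathrm H(\beta,\mathbf 1)=q^{-n}\mathrm H^/\big(p\mathrm{HH}_\bullet(pT_\beta),\partial_T\big).$$

### The result

Give the closure $L$ of $\beta$ the blackboard framing. The *total weight* of a component is the sum of the $c_i$ over its strands. Normalize the Jones polynomial by
$$q^2J(L_+)-q^{-2}J(L_-)=(q-q^{-1})J(L_0),\qquad J(\text{unknot})=q+q^{-1}.$$

**Theorem.**

1. The $A$-module $p\mathrm H(\beta,c)$ depends, up to isomorphism, only on the framed oriented link $L$ and the total weights of its components. In particular, giving each component total weight $1$ defines a framed link invariant $p\mathrm H(L)$, computable from any braid presentation.
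2. For all $\beta$ and $c$, the module $p\mathrm H(\beta,c)$ is finite-dimensional, with Euler characteristic $J(L)\in\mathbb O_p$.
3. Let $n_1,\dots,n_r$ be the numbers of strands in the components. Then $p\mathrm H(\beta,\mathbf 1)\cong p\mathrm H(L)$ if either
   - (a) $n_1\equiv\dots\equiv n_r\not\equiv0\pmod p$, or
   - (b) $p=3$.
4. For every $p\ge5$, the module $p\mathrm H(\beta,\mathbf 1)$ is not a framed link invariant. Neither the congruence nor the nonvanishing in 3(a) can be dropped.

Every framed link has a presentation satisfying 3(a), since two opposite stabilizations add $2$ to a chosen $n_j$ and preserve the framing. All the examples computed in [QS] satisfy 3(a).

### Previous work and what is new

The main theorem of Qi and Sussan [QS] asserts part 2 and framed invariance for $p\mathrm H(\beta,\mathbf 1)$, with no condition on $\beta$. Part 4 shows that this cannot be proved as printed. Parts 1–3 recover all its conclusions, for every link and every odd prime.

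Their construction combines Rouquier's complexes [Ro], the Khovanov–Rozansky derivation [KR], and the Cautis differential [C, RW, QRS]. Their argument develops relative $p$-homotopy categories and $p$-Hochschild homology. It then treats stabilization three times, using auxiliary bicomplexes. The variants in [QS2, QRSW1] follow the same method, and [QRSW2] constructs a different theory. I know of no other proof.

The main simplification here is that **$d_c$ is a Bockstein**. Weights and twists then become invertible bimodules, and compatibility with $d_c$ follows from naturality. One pushout moves both through a crossing, and one splitting proves both stabilizations. The weighted theorem and parts 3 and 4 appear to be new.

Several ideas are borrowed. Rickard's equivalence is used in [QRSW2], and twists are slid through crossings in [QRSW1]. The permutation bimodule is used for Markov moves in [AR] and [C, §4]. The symmetric complex in Lemma 2 is Rouquier's.

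No result about link homology is assumed. We use standard homological algebra and the following two theorems.

* **Markov's theorem** [B]. Isotopic closed braids are related by conjugations and moves $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, inducing the same correspondence of components as the isotopy.
* **Rickard's equivalence** [Ri, KV]. The stable category $\mathsf{St}$ of $A$-modules is equivalent to $D^b(A)$ modulo bounded complexes of free modules, by placing a module in degree zero.

Two modules are isomorphic in $\mathsf{St}$ exactly when their slash homologies are isomorphic.

## 2. Removing the $p$-extension

**Lemma 1.** For a multicomplex $C$ of $A$-modules, $\mathcal P(C)\cong\operatorname{Tot}C$ in $\mathsf{St}$.

*Proof.* Shifting by $[2]$ in any direction multiplies both sides by $q^{-2p}$. For the right side, this follows by tensoring with the exact sequence
$$0\to k\to q^{2-2p}A\xrightarrow{\partial}q^{-2p}A\to q^{-2p}k\to0,$$
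since $N\otimes A$ is always free. We may thus assume that all homological degrees are nonnegative.

First let $C$ be a complex. Fix an unbounded exact complex $Q=(k\to Q_{-1}\to Q_{-2}\to\cdots)$ whose negative terms are free. Delete the negative terms of the exact complex $C\otimes Q$ to obtain $C'$. There are natural surjections
$$C\leftarrow C'\to \mathrm H_0(C')\leftarrow\mathcal P(C')\to\mathcal P(C),\tag{1}$$
where the last two are obtained by applying the exact functor $\mathcal P$ to the first two.

The first kernel is a bounded complex of free modules, and the second is exact. The functor $\mathcal P$ takes both to free modules. For the first, filter by degree. For the second, filter by complexes $N\xrightarrow{=}N$, each of which becomes a shift of $N\otimes A$. So all four kernels vanish in $\mathsf{St}$.

For a multicomplex, apply (1) in one direction. On total complexes, the kernels have finite filtrations whose quotients vanish in $\mathsf{St}$. Now induct on the number of directions. ∎

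## 3. The Cautis differential as a Bockstein

Extend scalars to $S=k[\epsilon]/(\epsilon^3)$, with $\deg\epsilon=-2$ and $\partial\epsilon=0$. We keep the names $R,B_i,T_i,T_i'$ and write a bar for reduction modulo $\epsilon$. From now on, a *bimodule* is an $R\otimes_SR$-module with a compatible $A$-action that is finitely generated and projective on each side. Maps commute with $\partial$ unless we say otherwise.

An *$S$-complex* is a complex $N$ of free $S$-modules with an $S$-linear $A$-action. Its Bockstein $b$ is the connecting map of
$$0\to q^{-2}\bar N\xrightarrow{\epsilon}N/\epsilon^2N\to\bar N\to0.$$
It is natural and $A$-linear, and it anticommutes with the connecting maps of short exact sequences of $S$-complexes. In a basis, write $d=d_0+\epsilon d_1+\epsilon^2d_2$. Then $d_1$ induces $b$, and $b^2=0$ because $d_1^2=-d_0d_2-d_2d_0$.

Taking $N=K(M)$ gives a complex of $A$-modules
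$$\mathsf h(M)=\big(q^{2a}\mathrm{HH}_a(\bar M),\,b\big).$$
For a complex $X$ of bimodules, define $\mathsf h(X)$ by applying $\mathsf h$ termwise and totalizing.

Call $X\to Y$ a *weak equivalence* if $\bar X\to\bar Y$ is a homotopy equivalence after forgetting $\partial$. Write $\sim$ for the equivalence relation this generates. It is compatible with tensor products. A weak equivalence induces a quasi-isomorphism on each row $\mathrm{HH}_a$, so
$$X\sim Y\quad\Longrightarrow\quad\mathsf h(X)\cong\mathsf h(Y)\ \text{ in }D^b(A).\tag{2}$$

### Rank-one bimodules

For an automorphism $\phi$ of $R$ commuting with $\partial$, let $\langle\phi,f\rangle=Rv$, with $vr=\phi(r)v$ and $\partial v=fv$. Then
$$\langle\phi,f\rangle\langle\psi,\ell\rangle=\langle\phi\psi,f+\phi(\ell)\rangle.$$
We use permutations and the automorphisms
$$\phi_c(x_i)=x_i/(1+\epsilon c_ix_i),$$
which commute with $\partial$ and satisfy $\phi_c\phi_{c'}=\phi_{c+c'}$.

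A *decoration* is a pair $g=(f,c)$ consisting of a linear form $f=\sum f_ix_i$ over $\mathbb F_p$ and weights $c$. Decorations form the group $\Gamma_n=(\mathbb F_p\times k)^n$. Put
$$D_g=\langle\phi_c,f\rangle,\qquad V_i=\langle s_i,0\rangle.$$
We have $\partial^p=0$ on $D_g$, because $v$ differentiates like the monomial $\prod x_i^{f_i}$.

For a linear form $\ell=\sum\ell_ix_i$ with integer coefficients, the unit $u=\prod(1+\epsilon c_ix_i)^{\ell_i}$ satisfies $\partial u/u=\ell-\phi_c(\ell)$. Rescaling a generator by $u$ therefore replaces $\phi_c(\ell)$ by $\ell$ in the product formula. This gives isomorphisms
$$D_gD_{g'}\cong D_{g+g'},\qquad D_gV_i^{e_i}\cong V_i^{e_i}D_{s_ig},\tag{3}$$
which match the standard generators modulo $\epsilon$.

If $M$ is obtained by extension of scalars from $k$, the differential of $K(MD_g)$ is $\sum(x_i-x_i'+\epsilon c_ix_i'^2)\iota_i$ modulo $\epsilon^2$. Hence
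$$\mathsf h(MD_{(f,c)})=\big(q^{2a}\mathrm{HH}_a(\bar M^f),\,d_c\big).\tag{4}$$

### Two exact sequences

Drop the index $i$ and write $x=x_i$, $y=x_{i+1}$. Then
$$B=R[y']/\big((y'-x)(y'-y)\big),\qquad x'+y'=x+y.$$
Setting $y'=y$ gives $R$, and setting $y'=x$ gives $V$. We obtain exact sequences
$$0\to q^2V^{e}\xrightarrow{\alpha}B\to R\to0,\qquad 0\to R\to q^{-2}B^{-e}\xrightarrow{\pi}q^{-2}V^{-e}\to0.\tag{5}$$
Here $\alpha(v)=y-y'$ and $\pi(1)=v$, and the other maps are the differentials of $T$ and $T'$. All four commute with $\partial$, because in $B$ we have $\partial(y-y')=e(y-y')$ and $\partial(y-x')=e(y-x')$.

## 4. Braid relations

**Lemma 2.** The assignments $\sigma_i\mapsto T_i$, $\sigma_i^{-1}\mapsto T_i'$ and $g\mapsto D_g$ associate to each $\gamma\in\mathrm{Br}_n\ltimes\Gamma_n$ a complex $T_\gamma$, well defined up to $\sim$.

*Proof.* Distant crossings commute because they involve disjoint variables, and decorations add by (3). Three relations remain. We use the fact that a termwise split injection with contractible cokernel is a homotopy equivalence, and its dual.

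**Sliding: $D_gT\sim TD_{sg}$.** By (3) and (5), both complexes contain $q^2D_gV^e[1]$. Let $Y$ be their pushout along this subcomplex. Its terms are extensions of bimodules, so they are projective on each side.

Reduce modulo $\epsilon$ and forget $\partial$. Then $Y$ becomes two copies of $\bar T$ glued along the same subcomplex. The sum map $\bar Y\to\bar T$ splits both inclusions, and each inclusion has cokernel $\bar R\xrightarrow{=}\bar R$. So both maps $D_gT\to Y\leftarrow TD_{sg}$ are weak equivalences.

**Inverses: $T'T\sim R\sim TT'$.** Ignoring shifts and $\partial$, either product has the form
$$X=(B\to BB\oplus R\to B),\qquad BB=R\otimes_{R^s}R\otimes_{R^s}R.$$
Up to sign, the second differential has the section $a\otimes b\mapsto a\otimes1\otimes b$. The first has a retraction, given by applying to the middle factor the $R^s$-linear map $R\to R^s$ with $1\mapsto0$ and $y\mapsto1$.

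Thus, without $\partial$, the complex $X$ is the sum of $\mathrm H_0(X)$ and a contractible complex. The canonical maps
$$X\leftarrow\big(X_1\to\ker(X_0\to X_{-1})\big)\to \mathrm H_0(X)$$
commute with $\partial$, so they are weak equivalences. By (5) and the Künneth formula, $\mathrm H_0(X)\cong V^{\mp e}V^{\pm e}\cong R$.

**The braid relation.** Write $s=s_i$, $t=s_{i+1}$, and $x,y,z$ for $x_i,x_{i+1},x_{i+2}$. In the cube $X=T_sT_tT_s$, the elements $1=1\otimes\dots\otimes1$ at the eight vertices generate a $\partial$-stable subcomplex $Y$.

In $B_sB_tB_s$, let $u$ be the variable $x$ in either inner tensor factor. The two inner triples of variables are
$$(u,\ x+y-u,\ z),\qquad(u,\ x'+y'-u,\ z'),$$
and $(u-x)(u-y)=0$. So $1$ and $u$ generate this bimodule. Similarly $B_sB_s=B_s1\oplus B_su$, because $R=R^s\oplus R^sx$. The other six vertices are generated by $1$; for instance, the inner variables of $B_sB_t$ are $(x',x+y-x',z)$. Consequently
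$$X/Y=(N\to B_su),$$
where $N$ is generated by $u$ and the differential sends $u$ to $\pm u$.

Forget $\partial$ and grading shifts for a moment. Inserting the differential of $T_t'$ gives a bimodule map
$$\rho:B_s\to B_sB_tB_s,\qquad a\otimes b\mapsto a\otimes(z\otimes1-1\otimes y)\otimes b.$$
It satisfies $\rho(1)=u+z-x'-y'\equiv u$ modulo $Y$. Hence $B_s\to N$ is onto and the composite $B_s\to N\to B_su$ is bijective. Both maps are therefore isomorphisms. So $X/Y$ is contractible, and $\rho$ shows that $Y\subset X$ is termwise split. Thus $Y\sim X$.

The top term of $Y$ is now projective of left rank $8-2=6$. It is a quotient of $B_{sts}=R\otimes_{R^{\langle s,t\rangle}}R$, which is free of rank $6$, so it equals $B_{sts}$.

In $Y$, the summand $B_s1\subset B_sB_s$ maps isomorphically onto the antidiagonal in $B_s\oplus B_s$. Dividing by this termwise split contractible subcomplex leaves
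$$B_{sts}\to B_sB_t\oplus B_tB_s\to B_s\oplus B_t\to R.$$
Its generators are killed by $\partial$, and its differential is
$$1_{sts}\mapsto1_{st}+1_{ts},\qquad1_{st}\mapsto1_t-1_s,\qquad1_{ts}\mapsto1_s-1_t,\qquad1_s,1_t\mapsto1.$$
This description is symmetric in $s$ and $t$. Exchanging $x$ and $z$ in the argument gives $T_sT_tT_s\sim T_tT_sT_t$. ∎

## 5. Markov moves

**Lemma 3.** For complexes of bimodules, $\mathsf h(XY)\cong\mathsf h(YX)$.

*Proof.* The Koszul resolution $P=K(R\otimes_SR)\to R$ commutes with $\partial$, and $K(M)=M\otimes_{R\otimes_SR}P$. Given bimodules $M$ and $N$, tensor $M,P,N,P$ over $R$ around a circle. Augmenting one copy of $P$ maps this $S$-complex to $K(MN)$. Augmenting the other maps it to $K(NM)$.

Both maps are quasi-isomorphisms modulo $\epsilon$, because $\bar M$ and $\bar N$ are flat on each side. They preserve Bocksteins and are natural in $M$ and $N$. Apply them termwise. ∎

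**Lemma 4.** Let $X$ be a complex of $R_n$-bimodules and $X^+=X\otimes_SS[x_{n+1}]$. In $D^b(A)$,
$$\mathsf h(X^+T_n)\cong q^4\mathsf h(X^{2x_n})[1],\qquad\mathsf h(X^+T_n')\cong q^{-2}\mathsf h(X^{-2x_n})[-1].$$

*Proof.* Write $x=x_n$ and $y=x_{n+1}$, and let $M$ be a term of $X$.

We have $M^+V=M[y]$. Its Koszul complex has $d\theta_n=x-y$ and $d\theta_{n+1}=y-x'$, where $x,x'$ act on $M$. Setting $y=x'$ and $\theta_{n+1}=0$ gives a map of $S$-complexes
$$K(M^+V^{\pm e})\to K(M^{\pm2x}).$$
It is a quasi-isomorphism modulo $\epsilon$, because $y-x'$ is injective on $\bar M[y]$ with cokernel $\bar M$. Hence $\mathsf h(M^+V^{\pm e})\cong\mathsf h(M^{\pm2x})$, naturally in $M$.

Next tensor (5) with $M^+$. We claim that on Hochschild homology $\alpha$ induces zero and $\pi$ induces a surjection. To check this we may forget $\partial$ and $b$.

As an $R_n$-bimodule, $V=R_n\otimes_{R_{n-1}}R_n$. So $v\mapsto1$ defines an $R_n$-bimodule map $\tau:V\to B$. It also commutes with $y-y'$, which equals $x'-x$ on both $V$ and $B$. It therefore induces a chain map
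$$K(M^+V)=K(M\otimes_{R_n}V)\longrightarrow K(M\otimes_{R_n}B)=K(M^+B).$$
Now $\pi\tau=1$ and $\alpha=(y-y')\tau$, while $y-y'$ acts by zero on Hochschild homology. This proves the claim.

The long exact sequences thus break into short exact sequences of complexes of $A$-modules:
$$0\to\mathsf h(M^+B)\to\mathsf h(M^+)\to q^4\mathsf h(M^{2x})[1]\to0,$$
$$0\to\mathsf h(M^+)\to q^{-2}\mathsf h(M^+B^{-e})\to q^{-2}\mathsf h(M^{-2x})\to0.$$
In the first, one factor $q^2$ comes from (5) and the other from the drop in Hochschild degree. Both sequences are natural in $M$, so they hold with $X$ in place of $M$. The lemma follows, since the cone of an injection is quasi-isomorphic to its cokernel. ∎

## 6. Invariance, finiteness and Euler characteristic

For $\gamma=\beta g\in\mathrm{Br}_n\ltimes\Gamma_n$, with $\beta$ of writhe $w$, put
$$\mathcal C(\gamma)=q^{-n-3w}\mathsf h(T_\gamma)[-w]\in D^b(A).$$
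By (4) and Lemma 1, $p\mathrm H(\beta,c)\cong\mathcal C(\beta\cdot(0,c))$ in $\mathsf{St}$.

### Proof of parts 1 and 3(a)

For $g=(f,c)$, give the component $L_j$, with framing $\mathrm{fr}_j$, the label
$$\Big(2\,\mathrm{fr}_j+\sum_{i\in L_j}f_i,\ \ \sum_{i\in L_j}c_i\Big)\in\mathbb F_p\times k.$$

By (2) and Lemmas 2 and 3, $\mathcal C(\gamma)$ depends only on the conjugacy class of $\gamma$. Conjugating by decorations changes $g$ by an arbitrary decoration whose sum is zero on each cycle of the permutation of $\beta$. So $\mathcal C(\beta g)$ depends only on $\beta$ and the labels. Every choice of labels occurs for every $\beta$.

Conjugating by braids preserves the labels. Lemma 4 gives
$$\mathcal C(\gamma\sigma_n^{\pm1})\cong\mathcal C\big(\gamma\cdot(\pm2x_n,0)\big),$$
and these two decorated braids have the same labels. By Markov's theorem,
$$\mathcal C(\gamma)\text{ depends only on the labelled oriented link.}\tag{6}$$

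Taking $f=0$ proves part 1. Under condition 3(a), the weights $n_1^{-1}\mathbf 1$ have total $1$ on each component, which proves 3(a). ∎

Choosing $f$ so that the first coordinate of every label vanishes also gives an invariant of unframed links.

### Proof of part 2

Each module $N=\mathrm{HH}_a(\bar M)$ is finitely generated over $k[x_1^p,\dots,x_n^p]$, whose action commutes with $\partial$. So $\mathrm H^/(N)$ is finitely generated over this ring. The operator identity
$$-x_i^p=\operatorname{ad}_\partial^{\,p-1}(x_i)=\sum_{m=0}^{p-1}\partial^mx_i\,\partial^{p-1-m}$$
shows that $x_i^p$ maps $\ker\partial^{l+1}$ into $\operatorname{im}\partial^{p-1-l}$. Hence every $x_i^p$ kills $\mathrm H^/(N)$, which is therefore finite-dimensional.

Objects with finite-dimensional slash homology form a triangulated subcategory of $\mathsf{St}$, namely the stable category of finite-dimensional modules. On it $\chi$ is additive, because free modules have graded dimension zero in $\mathbb O_p$. Thus $\mathcal C(\gamma)$ has finite-dimensional slash homology. Its Euler characteristic $\chi(\gamma)$ is the alternating sum over its terms, so it is independent of the weights.

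Call a link *good* if $\chi(\gamma)=J(L)$ for every decorated braid presenting it. By (6), it suffices to check all decorations of one presentation.

Unlinks are good. Indeed, for the trivial braid with any twist $f$ we may take $c=\mathbf 1$. Then (4) is the Koszul complex of $x_1^2,\dots,x_n^2$, with homology $\bar R^f/(x_1^2,\dots,x_n^2)$. This gives $\chi=(q+q^{-1})^n$.

Now write $e$ for the decoration $(e_i,0)$, and put $\chi_B=\chi\big(q^{-n-3w}\mathsf h(T_\gamma B_i)[-w]\big)$. The definitions of $T_i$ and $T_i'$ give
$$\chi(\gamma\sigma_i)=q^{-3}\big(\chi_B-\chi(\gamma)\big),\qquad\chi(\gamma\sigma_i^{-1}e)=q\chi_B-q^3\chi(\gamma e).$$
Therefore
$$q^2\chi(\gamma\sigma_i)-q^{-2}\chi(\gamma\sigma_i^{-1}e)=q\,\chi(\gamma e)-q^{-1}\chi(\gamma).$$
So if $L_0$ and one of $L_\pm$ are good, then the other is good.

Any closed braid can be made an unlink by switching crossings, and smoothing a crossing shortens the braid word. By induction on word length, every link is good. ∎

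This completes the proof of the corrected theorem.

## 7. The uncorrected statement

### Proof of part 3(b)

Let $p=3$. We show that the weights do not affect slash homology.

Let $C$ be the total complex for $(\beta,c)$, shifted into nonnegative degrees. By (1), its class in $\mathsf{St}$ depends only on the complex $C\otimes Q$. Let $\delta$ be the differential of this complex, and let $\kappa$ be a $k$-linear contraction of $Q$ preserving the $q$-grading. With Koszul signs, $[\delta,\kappa\iota_i]=\iota_i$.

For $\lambda\in k$, define the degree-zero operator
$$\eta=\tfrac\lambda2\operatorname{ad}_\partial^2(\kappa\iota_i).$$
It is $A$-linear because $\operatorname{ad}_\partial^3=0$. Since $\operatorname{ad}_\partial^2(\iota_i)=2x_i^2\iota_i$, we have $[\delta,\eta]=\lambda x_i^2\iota_i$.

Every term of $\eta$ is $x_i^m\iota_i$ times an operator on $Q$. As $\iota_i^2=0$, it follows that $\eta^2=\eta[\delta,\eta]=0$. Therefore
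$$(1+\eta)^{-1}\delta(1+\eta)=\delta+\lambda x_i^2\iota_i.$$
So each $c_i$ can be changed arbitrarily. ∎

### Proof of part 4

Let $p\ge5$.

**Nonvanishing is needed.** Suppose an $n$-strand braid closes to the unknot with framing $m$, and take weights $\mathbf 1$. By (6), we may compute with one strand of twist $2mx$ and weight $n$. The complex is
$$q^{-1}\big(q^4k[x]^{(2m+2)x}\xrightarrow{\ nx^2\ }k[x]^{2mx}\big).\tag{7}$$

The braids
$$\beta=\sigma_1\cdots\sigma_{p-1}\in\mathrm{Br}_p,\qquad\beta'=\beta\,\sigma_p\sigma_{p+1}^{-1}\in\mathrm{Br}_{p+2}$$
both close to the unknot with framing $p-1$.

For $\beta'$, the map in (7) is injective with two-dimensional cokernel. For $\beta$, it is zero. In $k[x]^{ax}$ we have $\partial x^l=(l+a)x^{l+1}$. So the non-free part of $k[x]^{-2x}$ is the block spanned by $1,x,x^2$. The non-free part of $k[x]$ is $k$, and $k[1]$ is stably a block of size $p-1$. Hence
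$$\dim p\mathrm H(\beta,\mathbf 1)=p+2,\qquad\dim p\mathrm H(\beta',\mathbf 1)=2.$$

**Congruence is needed.** The braids $\sigma_1^2\in\mathrm{Br}_2$ and $\sigma_1^2\sigma_2\sigma_3^{-1}\in\mathrm{Br}_4$ close to the same framed Hopf link. Their strand numbers are $(1,1)$ and $(1,3)$. By part 1, we must compare $p\mathrm H(\sigma_1^2,(1,\lambda))$ for $\lambda=1$ and $\lambda=3$.

Cancelling $B1\subset BB$ as in Lemma 2 gives
$$TT\sim(q^2B^e\xrightarrow{x-x'}B\to R).$$
The first map vanishes on Hochschild homology, so the total complex splits into two summands. The summand coming from $B\to R$ is a shift of the complex of an unknot of weight $1+\lambda\ne0$. It is the same for both values of $\lambda$.

For the other summand, use the Koszul basis $\theta_1+\theta_2,\ \theta_2$. It shows that $\mathrm{HH}(\bar B)$ is the exterior algebra over $k[x,y]$ on $\theta_1+\theta_2$ and $(y-x')\theta_2$. The differential $d_c$ sends these to the coprime polynomials $x^2+\lambda y^2$ and $\lambda y^2(y-x)$. So this summand is stably a grading shift of
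$$N_\lambda=k[x,y]^{x+y}\big/\big(x^2+\lambda y^2,\ y^2(y-x)\big).$$
This module lives in degrees $0,2,4,6$, so it has no free summand. Its top degree is spanned by $y^3\ne0$, and
$$\partial^3(1)=6(x+y)(x^2+y^2)=12(1-\lambda)y^3.$$
Thus $N_3$ has a Jordan block of size $4$ and $N_1$ does not. The two slash homologies differ. ∎

**Remark.** The factor $n$ in (7) can also be seen directly. The two $k[x]$-generators of the triply graded homology of the unknot differ by multiplication by $\Theta=\theta_1+\dots+\theta_n$, and $d_{\mathbf 1}\Theta+\Theta d_{\mathbf 1}=\sum x_i^2$ acts as $nx^2$. In general, removing a strand adds its weight to that of its neighbour. This is the term missing from the stabilization argument in [QS, §5.2].
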